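\documentclass[10pt]{article}
\usepackage[fleqn,leqno]{amsmath}
\usepackage{amssymb,amsthm,mathrsfs,fullpage,parskip,hyperref}

\newtheorem{alphatheorem}{Theorem}
\renewcommand\thealphatheorem{\Alph{alphatheorem}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\X{\mathbb{X}}
\newcommand\Y{\mathbb{Y}}
\newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}
\newcommand\cC{\mathcal{C}}
\newcommand\cS{\mathcal{S}}
\newcommand\cO{\mathcal{O}}
\newcommand\CC{\mathbb{C}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\Gm{\mathbb{G}_{\mathrm{m}}}
\newcommand\Db{\mathbf{D}^{\mathrm{b}}}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Br{Br}
\DeclareMathOperator\coh{coh}
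\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\HH{H}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\divisor{div}
\DeclareMathOperator\rk{rk}

\title{Fourier--Mukai partners of noncommutative surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We study derived equivalences between tame orders of global dimension~2
  on complex projective surfaces.
  We show that two derived equivalent orders are crepant birational,
  unless both are Calabi--Yau
  or both are fibered over the same base in elliptic or tubular central curves.
  From this we deduce that every such order has finitely many Fourier--Mukai partners
  up to crepant birational equivalence,
  and finitely many terminal partners up to Morita equivalence.
  Tubular fibrations, which have no analogue for varieties,
  do produce non-trivial partners:
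  we lift the tetragonal construction of Donagi
  and the trigonal construction of Recillas
  to derived equivalences between orders on ruled surfaces.
\end{abstract}

\tableofcontents

\section{Introduction}
A noncommutative surface which is finite over its center has two descriptions.
It can be given as
\begin{enumerate}
  \item a tame order $\mathscr{A}$ of global dimension~2 on a normal projective surface $X$, or
  \item a Brauer class $\alpha$ on a smooth stacky surface $\cX$ with coarse moduli space $X$.
\end{enumerate}
The passage from the first to the second is due to Faber--Ingalls--Okawa--Satriano \cite{FIOS}.
Baumann--Belmans--van Garderen \cite{BBvG} show that it is compatible with
restriction to a curve in $X$, called a \emph{central curve}.
They find in this way that a smooth skew cubic
is either an elliptic curve or a tubular weighted projective line.

We prove that, outside of the Calabi--Yau case,
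these two kinds of central curves account for every derived equivalence
between noncommutative surfaces which are not crepant birational.

\paragraph{The structure of derived equivalences}
Write $\X=(\cX,\alpha)$,
and let $K_\X=K_X+\Delta$ be the canonical divisor,
where $\Delta=\sum(1-1/e_i)D_i$ records the ramification indices.
Two noncommutative surfaces are \emph{Fourier--Mukai partners}
if their bounded derived categories are equivalent.
They are \emph{K-equivalent}
if some birational map between their centers is crepant and preserves the Brauer class.
We call $\X$ \emph{Calabi--Yau} if $K_\X\sim_\QQ0$.
We call it \emph{fibered} if $K_\X\sim_\QQ f^*D$,
for a morphism $f\colon X\to T$ with connected fibers onto a smooth curve
and a $\QQ$-divisor $D$ of non-zero degree.
The smooth fibers of $\cX\to T$ then have canonical degree~0,
so they are elliptic curves or tubular weighted projective lines.

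\begin{alphatheorem}
  \label{theorem:structure}
  Let $\X$ and $\Y$ be Fourier--Mukai partners.
  Then at least one of the following holds:
  \begin{enumerate}
    \item $\X$ and $\Y$ are K-equivalent;
    \item $\X$ and $\Y$ are Calabi--Yau;
    \item $\X$ and $\Y$ are fibered over the same curve $T$,
      their singular fibers lie over the same points,
      and their generic fibers are derived equivalent over $\CC(T)$.
  \end{enumerate}
\end{alphatheorem}

\paragraph{Finiteness}
Kawamata conjectured that a smooth projective variety
has finitely many Fourier--Mukai partners \cite{Kaw02}.
This is true for surfaces \cite{BM01,Kaw02} and false for threefolds \cite{Les}.
Our main result answers the question for noncommutative surfaces finite over their centers.

\begin{alphatheorem}
  \label{theorem:finiteness}
  Let $\X$ be a noncommutative surface.
  \begin{enumerate}
    \item The Fourier--Mukai partners of $\X$ fall into finitely many K-equivalence classes.
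      In particular, only finitely many division algebras occur as their function fields.
    \item Up to Morita equivalence, only finitely many terminal orders are Fourier--Mukai partners of $\X$.
    \item Two terminal orders which are neither Calabi--Yau nor fibered
      are derived equivalent if and only if they are Morita equivalent.
  \end{enumerate}
\end{alphatheorem}
Terminal orders are the smooth models in the minimal model program of Chan--Ingalls \cite{CI}.
Example~\ref{example:infinite} shows that the word ``terminal'' cannot be dropped.

\paragraph{Application: the tetragonal construction}
Let $C\to\PP^1$ be a cover of degree~4 and $\widetilde{C}\to C$ an \'etale double cover.
Donagi \cite{Don} attaches to these data two further towers
$\widetilde{C}_i\to C_i\to\PP^1$, for $i=0,1$, with the same Prym variety.
When $C$ lies on a ruled surface,
$\widetilde{C}\to C$ is the ramification datum of a quaternion order
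whose general fiber is tubular of type $(2,2,2,2)$.

\begin{alphatheorem}
  \label{theorem:tetragonal}
  Let $C\subset\PP^1\times\PP^1$ be a smooth curve of bidegree $(4,2b)$ with $b\geq1$,
  whose projection of degree~4 to $T=\PP^1$ is simply branched.
  Let $\widetilde{C}\to C$ be a connected \'etale double cover,
  and let $\mathscr{A}$ be a maximal order with this ramification.
  Then $C_0$ and $C_1$ embed in $\PP^1$-bundles $S_0$ and $S_1$ over $T$,
  and maximal orders $\mathscr{A}_i$ on $S_i$ with ramification $\widetilde{C}_i\to C_i$ satisfy
  \begin{equation}
    \Db(\PP^1\times\PP^1,\mathscr{A})\simeq\Db(S_0,\mathscr{A}_0)\simeq\Db(S_1,\mathscr{A}_1).
  \end{equation}
  The three division algebras are pairwise non-isomorphic over $\CC(T)$.
\end{alphatheorem}
For the split double cover the same proof gives a derived equivalence
between an untwisted root stack and a surface with non-trivial Brauer class,
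see Example~\ref{example:recillas}.

\paragraph{Earlier work}
For smooth varieties without a Brauer class,
Theorems~\ref{theorem:structure} and~\ref{theorem:finiteness}
are due to Bridgeland--Maciocia \cite{BM01} and Kawamata \cite{Kaw02}.
Kawamata also treated untwisted stacks whose canonical or anticanonical divisor is big \cite{Kaw04,Kaw05},
and Huybrechts--Stellari proved finiteness for twisted K3 surfaces \cite{HS}.
We borrow the analysis of the support of a kernel from \cite{Kaw02},
the use of pluricanonical sections from Toda \cite{Tod},
and the lifting of equivalences to canonical covers from \cite{BM17}.
Theorem~\ref{theorem:tetragonal} rests on an equivariant form of
the duality for genus one fibrations \cite{Bri,Cal}.
That tubular curves over non-closed fields can have non-trivial partners
was discovered by Kussin \cite{Kus}.

Ramification causes two difficulties.
Numerically equivalent canonical divisors no longer force a birational map to be crepant,
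and a fibered surface is not determined by its generic fiber,
because it can ramify along closed fibers.
These are dealt with in Proposition~\ref{proposition:birational}
and Proposition~\ref{proposition:singular-fibers} respectively.

Our results stop short of a complete list of partners in the fibered and Calabi--Yau cases:
we do not determine in general which partners of a generic fiber,
or of a canonical cover, are realized.
Surfaces which are not finite over their centers are not considered.

\paragraph{Notation and conventions}
We work over $\CC$,
and equivalences are exact and linear over the ground field.
Stacky curves and surfaces are smooth, proper and geometrically connected
Deligne--Mumford stacks with trivial generic stabilizer and projective coarse moduli space.

\section{Orders, stacks and kernels}

\subsection{The dictionary and K-equivalence}
\begin{definition}
  A \emph{noncommutative surface} is a pair $\X=(\cX,\alpha)$
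  of a stacky surface and a class $\alpha\in\HH^2(\cX,\Gm)$.
  We write $\Db(\X)$ for the bounded derived category of $\alpha$-twisted coherent sheaves.
\end{definition}
By \cite{FIOS}, for every tame order $\mathscr{A}$ of global dimension~2
on a normal projective surface $X$ there is such a pair,
with coarse moduli space $X$,
for which $\coh(X,\mathscr{A})\simeq\coh(\cX,\alpha)$.

The surface $X$ has quotient singularities, so it is $\QQ$-factorial.
If $e_i$ denotes the order of the generic stabilizer along a curve $D_i\subset X$,
then $K_\X=K_X+\sum(1-1/e_i)D_i$ pulls back to the canonical divisor of $\cX$.
The stack is determined by $(X,\Delta)$ by \cite{GS},
and $\HH^2(\cX,\Gm)$ injects into $\Br\CC(X)$ by \cite[\S3.1.3]{Lie}.
Hence $\X$ is determined by $(X,\Delta)$ and the generic Brauer class,
which we also denote by $\alpha$.

Let $E$ be a curve on a resolution $p\colon W\to X$.
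We write $b_\X(E)$ for its coefficient in $p^*K_\X-K_W$,
where both canonical divisors are computed with the same rational 2-form.

\begin{definition}
  A \emph{K-equivalence} between $\X=(\cX,\alpha)$ and $\Y=(\cY,\beta)$
  is an isomorphism $\CC(X)\cong\CC(Y)$
  which identifies $\alpha$ with $\beta$ and $b_\X$ with $b_\Y$.
\end{definition}

Let $e_\alpha(E)$ be the order of the residue of $\alpha$ along $E$.
The surface $\X$ is \emph{terminal} in the sense of \cite{CI}
if $b_\X(E)=1-1/e_\alpha(E)$ for all curves on $X$,
which says that the order is maximal,
and $b_\X(E)<1-1/e_\alpha(E)$ for all exceptional curves over $X$.

\begin{lemma}
  \label{lemma:terminal}
  K-equivalent terminal surfaces are isomorphic.
\end{lemma}
\begin{proof}
  By definition, $b_\X$ and $\alpha$ determine which divisorial valuations are curves on $X$.
  A K-equivalence is therefore a birational map of normal projective surfaces
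  which contracts no curve in either direction.
  It is an isomorphism by Zariski's main theorem,
  and it preserves $\Delta$ and $\alpha$.
\end{proof}

\subsection{Kernels and the canonical ring}
\label{subsection:kernels}
Suppose that $\Db(\X)\simeq\Db(\Y)$.
The bounded derived category of an abelian category has a unique dg enhancement \cite{CNS},
so we can choose an equivalence $\Phi\colon\Db(\X)\to\Db(\Y)$ which is a quasi-equivalence.
Twisted sheaves form a direct summand of the sheaves on a $\mu_N$-gerbe,
which is a perfect stack by \cite{HR}.
By \cite{BZFN}, dg functors and their morphisms are then described by twisted kernels.
The kernel $P$ of $\Phi$ on $\cX\times\cY$ is perfect,
since both categories are smooth and proper.

Let $p$ and $q$ be the projections to the two factors.
The Serre functor of $\Db(\X)$ is $-\otimes\omega_\cX[2]$.
It corresponds to the linear dual of the diagonal bimodule,
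so every quasi-equivalence commutes with it canonically.
This gives an isomorphism
\begin{equation}
  \label{equation:theta}
  \theta\colon P\otimes p^*\omega_\cX\xrightarrow{\ \sim\ }P\otimes q^*\omega_\cY
\end{equation}
under which $\Phi$ preserves the Serre traces $\Hom(E,E\otimes\omega[2])\to\CC$.

Put $R(\X)=\bigoplus_{m\in\ZZ}\HH^0(\cX,\omega_\cX^m)$.

\begin{lemma}
  \label{lemma:canonical-ring}
  There is an isomorphism of graded rings $\varphi\colon R(\X)\to R(\Y)$
  such that $\Phi$ takes $s\colon E\to E\otimes\omega_\cX^m$
  to $\varphi(s)\colon\Phi(E)\to\Phi(E)\otimes\omega_\cY^m$,
  for all $s\in R(\X)_m$ and $E\in\Db(\X)$.
\end{lemma}
\begin{proof}
  By \eqref{equation:theta} it suffices to identify $R(\X)_m$ with
  the space of morphisms of kernels $\delta_*\cO_\cX\to\delta_*\omega_\cX^m$,
  where $\delta$ is the diagonal.
  Every section gives such a morphism.
  Let $U\subset\cX$ be the open subset with trivial stabilizers.
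  As $\delta$ is finite and $\omega_\cX^m$ is torsion-free,
  a morphism of kernels is determined by its restriction to $U\times U$,
  which is a section $s\in\HH^0(U,\omega^m)$.
  For a non-zero twisted vector bundle $E$
  the morphism induces a map $E\to E\otimes\omega_\cX^m$
  which is multiplication by $s$ on $U$.
  Hence $s$ extends to $\cX$.
\end{proof}

\section{The support of an equivalence}
We keep the notation of Section~\ref{subsection:kernels},
and let $Z\subset X\times Y$ be the image of the support of $P$.
For a point $x$ with trivial stabilizer let $\cO_x$ be the simple twisted sheaf at $x$.
The support of $\Phi(\cO_x)$ is the fiber $Z_x$.
It is non-empty and connected, because $\Phi(\cO_x)$ has endomorphism ring $\CC$.
In particular some component of $Z$ dominates $X$.

Let $W$ be an irreducible component of $Z$.
By Chow's lemma for Deligne--Mumford stacks and resolution of singularities,
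there is a generically finite surjection $W'\to W$ from a smooth projective variety
which lifts to the gerbe over $\cX\times\cY$ on which $P$ lives.
Some cohomology sheaf of $P$ pulls back to a sheaf $H$ of positive rank on $W'$,
and $\theta$ induces
\begin{equation}
  \label{equation:theta-on-W}
  H\otimes p^*\omega_\cX\cong H\otimes q^*\omega_\cY.
\end{equation}
Taking determinants of the reflexive hulls we obtain
\begin{equation}
  \label{equation:numerical}
  p^*K_\X\equiv q^*K_\Y\quad\text{on }W'.
\end{equation}

\begin{proposition}
  \label{proposition:large-support}
  Suppose that $W$ dominates $X$,
  and that $\dim W\geq3$ or $q(W)\neq Y$.
  Then $\X$ is Calabi--Yau or fibered.
\end{proposition}
\begin{proof}
  Let $w=\dim W$, let $A$ be ample on $W'$,
  and let $F$ be a general fiber of $W'\to X$,
  so that $(p^*K_\X)^2\equiv(K_\X^2)\,F$.
  If $q(W)\neq Y$ then $(q^*K_\Y)^2\equiv0$,
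  and \eqref{equation:numerical} gives $K_\X^2=0$.
  If $w\geq3$, let $B$ be ample on $Y$.
  Then $(q^*K_\Y)^2\cdot q^*B\equiv0$,
  whereas $F\cdot q^*B\cdot A^{w-3}>0$ because $F\to Y$ is generically finite onto its image.
  So again $K_\X^2=0$.

  In both cases the fibers of $W'\to q(W)$ have positive dimension,
  and $p^*K_\X$ is numerically trivial on them.
  Hence a general point of $X$ lies on an integral curve $C$ with $K_\X\cdot C=0$.
  The Hilbert scheme has countably many components,
  so we can find such curves moving in a family over a smooth projective curve $T$,
  with distinct general members.
  In particular $C^2\geq0$.

  If $K_\X\equiv0$, then $K_\X\sim_\QQ0$ by abundance for klt surface pairs.
  Otherwise the Hodge index theorem gives $C^2=0$ and $K_\X\equiv cC$ with $c\neq0$.
  Distinct general members of the family are then disjoint.
  So the total space of the family maps birationally to $X$,
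  and it does so finitely, since a contracted curve would give a point common to all members.
  As $X$ is normal we obtain a fibration $f\colon X\to T$ with general fiber $C$.

  The generic fiber of $\cX\to T$ has canonical degree~0.
  It is a curve of genus one, or its coarse moduli space has genus zero.
  In either case its canonical bundle is torsion.
  Therefore $K_\X$ is $\QQ$-linearly equivalent to a vertical divisor.
  This divisor has degree~0 on all components of fibers,
  so it is of the form $f^*D$ by Zariski's lemma,
  and $\deg D=c\neq0$.
\end{proof}

In the remaining case \eqref{equation:numerical} does not suffice,
since different discriminants can be numerically equivalent.
We use instead that $\theta$ respects traces.

\begin{proposition}
  \label{proposition:birational}
  Suppose that every component of $Z$ which dominates $X$
  has dimension~2 and dominates $Y$.
  Then $\X$ and $\Y$ are K-equivalent.
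\end{proposition}
\begin{proof}
  The general fiber $Z_x$ is finite and connected.
  So over a dense open $V\subset X$ the support $Z$ is the graph of a dominant morphism $g\colon V\to Y$.
  Shrink $V$ so that the stabilizers over $V$ and $g(V)$ are trivial,
  and so that the cohomology sheaves of $P$ are flat over $V$.
  For $x\in V$ the object $\Phi(\cO_x)$ is supported at one point,
  has endomorphism ring $\CC$, and has no negative self-extensions.
  By \cite[Lemma~4.5]{Huy} it is a shift of $\cO_{g(x)}$.
  These objects are pairwise orthogonal, so $g$ is injective,
  and we may assume that it is an open immersion.
  By flatness, $P$ restricts over $V$ to a shift of an invertible twisted sheaf on the graph of $g$.
  Hence $\alpha=g^*\beta$.

  Over $V$ the isomorphism $\theta$ is
  the natural identification $\omega_V\cong g^*\omega_Y$ multiplied by a unit $u$.
  For $x\in V$ we have
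  \begin{equation}
    \Hom(\cO_x,\cO_x\otimes\omega_\cX[2])=\textstyle\bigwedge^2T_xX\otimes\omega_X|_x,
  \end{equation}
  and the Serre trace is the evaluation pairing, up to a constant independent of $x$.
  The same holds at $g(x)$.
  Up to a fixed sign, $\Phi$ acts on $\Ext^2(\cO_x,\cO_x)$ by $\bigwedge^2\mathrm{d}g$.
  Since $\Phi$ preserves traces, $u$ is constant.

  Let $W$ be the closure of the graph.
  The sheaf $H$ in \eqref{equation:theta-on-W} now has rank~1, so its reflexive hull is invertible.
  It follows that the natural rational identification of $p^*\omega_\cX$ with $q^*\omega_\cY$
  is an isomorphism on all of $W'$.
  In other words $p^*K_\X=q^*K_\Y$ as divisors
  when both are computed with the same rational 2-form.
  This says that $b_\X=b_\Y$.
\end{proof}

\section{Fibrations in central curves}

\subsection{Comparing the fibrations}
\label{subsection:comparing}
Suppose that $\X$ and $\Y$ are both fibered, via $f\colon\cX\to T$ and $g\colon\cY\to T'$.
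The field $\CC(T)$ consists of the ratios of elements of equal degree in $R(\X)$,
so $\varphi$ identifies $T$ with $T'$.

Fix a non-zero integer $m$, possibly negative,
such that $\omega_\cX^m$ is the pullback of a very ample line bundle on $T$.
Fix a non-zero $s\in R(\X)_m$, and write $\divisor(s)=f^*D_s$.
The section $\varphi(s)$ has no zeros on the generic fiber of $g$, by degree.
So $\divisor\varphi(s)=g^*D'$ by Zariski's lemma,
for a $\QQ$-divisor $D'$ of positive degree.
For all $j\geq0$ we have
\begin{equation}
  \HH^0(T,jD_s)=\{h\in\CC(T)\mid hs^j\in R(\X)\}
  =\{h\in\CC(T)\mid h\varphi(s)^j\in R(\Y)\}=\HH^0(T,\lfloor jD'\rfloor).
\end{equation}
Hence $D'=D_s$, that is,
\begin{equation}
  \label{equation:same-divisor}
  \divisor\varphi(s)=g^*D_s.
\end{equation}

An object is supported on the zero locus of a section
if and only if a power of that section annihilates it.
Letting $s$ vary, Lemma~\ref{lemma:canonical-ring} and \eqref{equation:same-divisor} show that
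$\Phi$ identifies the objects supported over any given finite subset of $T$.
The Verdier quotient by all such objects is the bounded derived category of the generic fiber,
on which $\CC(T)$ acts through ratios of sections.
We obtain a $\CC(T)$-linear equivalence
\begin{equation}
  \label{equation:generic-fibers}
  \Db(\cX_\eta,\alpha)\simeq\Db(\cY_\eta,\beta).
\end{equation}

The next proposition concerns the stacks, not their coarse moduli spaces.
In particular a fiber along which the order ramifies counts as singular.

\begin{proposition}
  \label{proposition:singular-fibers}
  Let $t_0\in T$.
  Then $\cX\to T$ is smooth over $t_0$ if and only if $\cY\to T$ is smooth over $t_0$.
\end{proposition}
\begin{proof}
  Choose a local parameter $t$ at $t_0$ which is a ratio of two elements of $R(\X)_m$,
  with denominator non-zero at $t_0$.
  It acts on the objects supported over $t_0$, and $\Phi$ commutes with this action.

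  Suppose that $f$ is smooth over $t_0$ and that $g$ has a critical point $y$ over $t_0$.
  Let $S$ be a simple twisted sheaf at $y$.
  On an \'etale chart $t$ lies in the square of the maximal ideal,
  so $t$ annihilates every extension of $S$ by itself.

  Put $E=\Phi^{-1}(S)$.
  As $E$ has no negative self-extensions,
  the dg $\CC[t]$-algebra $\tau_{\leq0}\mathbf{R}\!\Hom(E,E)$
  is quasi-isomorphic to $\Hom(E,E)=\CC[t]/(t)$.
  So the $\CC[t]$-module structure on $E$ extends to a $\CC[t]/(t)$-module structure in the derived sense.
  This means that $E\cong i_*F$, where $i$ is the inclusion of the fiber of $f$ over $t_0$.
  This fiber is a smooth stacky curve, so its category of twisted sheaves is hereditary.
  Since $F$ is indecomposable, it is a shifted coherent sheaf, and $\Ext^2(F,F)=0$ on the fiber.
  Therefore $F$ lifts to the first-order neighborhood of the fiber, flatly over $\CC[t]/(t^2)$.
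  The lift is an extension of $E$ by itself on which $t$ acts non-trivially,
  and applying $\Phi$ gives a contradiction.
  The converse follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:structure}]
  Suppose that $\X$ and $\Y$ are not K-equivalent.
  By Propositions~\ref{proposition:large-support} and~\ref{proposition:birational},
  applied to $\Phi$ and to its inverse,
  each of them is Calabi--Yau or fibered.
  The graded pieces of $R(\X)$ have dimension at most~1 in the first case
  and unbounded dimension in the second.
  So the two surfaces are of the same kind by Lemma~\ref{lemma:canonical-ring}.
  If they are fibered we conclude by \eqref{equation:generic-fibers}
  and Proposition~\ref{proposition:singular-fibers}.
\end{proof}

\subsection{Partners of the generic fiber}
Let $K=\CC(T)$,
let $\cC$ be a stacky curve over $K$ of canonical degree~0,
and let $\alpha\in\HH^2(\cC,\Gm)$.
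By Tsen's theorem there is a finite Galois extension $L/K$
such that $\alpha_L=0$,
and such that $\cC_L$ is an elliptic curve with a rational point
or a tubular weighted projective line whose stacky points are rational.

\begin{lemma}
  \label{lemma:split}
  Let $(\cC',\beta)$ be a stacky curve over $L$ with a Brauer class.
  If $\Db(\cC',\beta)\simeq\Db(\cC_L)$ over $L$,
  then $\beta=0$ and $\cC'\cong\cC_L$.
\end{lemma}
\begin{proof}
  Let $n$ be the order of $\omega_{\cC_L}$,
  and normalize the degree so that a non-stacky rational point has degree $n$.
  Consider the tensor product with a line bundle of degree~1,
  and the twist functor along $\cO,\omega,\ldots,\omega^{n-1}$.
  Both are defined over $L$.
  They are autoequivalences
  which act on $(\rk,\deg)$ through generators of $\mathrm{SL}_2(\ZZ)$,
  as can be checked over $\overline{L}$,
  see \cite[Chapters~8 and~9]{Huy} for elliptic curves and \cite{LM} in the tubular case.

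  Let $\Psi\colon\Db(\cC',\beta)\to\Db(\cC_L)$ be an equivalence,
  and let $S$ be the simple twisted sheaf at a non-stacky closed point.
  Both categories of sheaves are hereditary,
  so indecomposable objects are shifted sheaves.
  After composing with an autoequivalence we may thus assume that $\Psi(S)$ is a torsion sheaf.
  Like $S$, it is invariant under $-\otimes\omega$.
  Therefore $\chi(-,S)$ and $\chi(-,\Psi(S))$ are non-zero multiples of the rank.
  It follows that, up to shifts,
  $\Psi$ takes indecomposable bundles to bundles
  and indecomposable torsion sheaves to torsion sheaves.

  Morphisms from a bundle to a torsion sheaf exist only in degree~0.
  Every indecomposable bundle maps non-trivially to $S$,
  and every indecomposable torsion sheaf receives a non-zero map from an indecomposable bundle.
  So all shifts vanish, and $\Psi$ is an equivalence of the abelian categories.

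  The quotient by the objects of finite length determines the function field and the Brauer class,
  so $\beta=0$.
  The local ring of a closed point is the center of the quotient by all tubes but one,
  and since $\beta=0$ the order of its stabilizer is the number of simple objects in that tube.
  Hence $\cC'\cong\cC_L$.
\end{proof}

\begin{proposition}
  \label{proposition:curves}
  Up to isomorphism over $K$ there are finitely many pairs $(\cC',\beta)$
  with $\Db(\cC',\beta)\simeq\Db(\cC,\alpha)$ over $K$.
\end{proposition}
\begin{proof}
  By \cite{CNS} the equivalence can be replaced by a $K$-linear quasi-equivalence,
  which we can base change to $L$.
  By Lemma~\ref{lemma:split}, $\cC'$ is an $L/K$-form of $\cC$ and $\beta_L=0$.

  Let $\Gamma=\mathrm{Gal}(L/K)$ have order $d$.
  If $M$ is a $\Gamma$-module for which $M[d]$ and $M/dM$ are finite,
  then $\HH^1(\Gamma,M)$ is finite.
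  Indeed, multiplication by $d$ on this group is zero,
  and it is the composite of the maps induced by $M\to dM\to M$, which have finite kernels.
  The hypothesis holds for finitely generated groups.
  By the Lang--N\'eron theorem \cite{LN} it also holds
  for the group of $L$-points of an elliptic curve, with any action of $\Gamma$.

  The forms of $\cC$ are classified by $\HH^1(\Gamma,\Aut\cC_L)$.
  In the tubular case $\Aut\cC_L$ is finite, as there are at least three stacky points.
  In the elliptic case it is an extension of a finite group by the group of $L$-points.
  So there are finitely many forms.
  For each of them, as $\Br K=0$,
  the Hochschild--Serre spectral sequence embeds the group of classes $\beta$ with $\beta_L=0$
  in $\HH^1(\Gamma,\Pic\cC'_L)$, which is again finite.
\end{proof}

\subsection{Finiteness for fibered surfaces}
\begin{proposition}
  \label{proposition:fibered}
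  The fibered partners of a fibered surface $\X$ fall into finitely many K-equivalence classes.
\end{proposition}
\begin{proof}
  Fix $m$ and $s$ as in Section~\ref{subsection:comparing},
  and let $\Sigma\subset T$ be the finite set over which $\cX\to T$ is not smooth.
  For each partner choose an equivalence, and hence a fibration over $T$.
  By \eqref{equation:generic-fibers} and Proposition~\ref{proposition:curves}
  it suffices to consider partners whose generic fiber is identified with a fixed pair $(\cC',\beta)$.

  Let $\Y_1$ and $\Y_2$ be two such partners,
  with fibrations $g_1,g_2$ and with sections $s_1,s_2$ corresponding to $s$.
  Both sections trivialize $\omega^m$ on the generic fiber,
  so $s_1=hs_2$ for some $h\in\CC(T)^\times$.
  Let $g\colon W\to T$ be a common resolution, with morphisms $p_i\colon W\to Y_i$.
  By \eqref{equation:same-divisor}, computing with one rational 2-form, we have
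  \begin{equation}
    \label{equation:difference}
    p_1^*K_{\Y_1}-p_2^*K_{\Y_2}=g^*c,\qquad c=-\tfrac{1}{m}\divisor(h).
  \end{equation}

  For $t\in T$ let $\lambda_i(t)$ be the log canonical threshold of $g_i^*t$
  with respect to $(Y_i,\Delta_i)$.
  It equals the threshold of the fiber as a Cartier divisor on the smooth stack $\cY_i$.
  Thus $0<\lambda_i(t)\leq1$,
  and $\lambda_i(t)=1$ for $t\notin\Sigma$ by Proposition~\ref{proposition:singular-fibers}.
  By \eqref{equation:difference} the coefficient of $t$ in $c$ is $\lambda_2(t)-\lambda_1(t)$.
  So $c$ is supported on $\Sigma$ and has coefficients in $\frac{1}{m}\ZZ\cap(-1,1)$.

  Now fix $\Y_1$ and let $\Y_2$ vary.
  There are finitely many possibilities for $c$,
  and two partners with the same $c$ are K-equivalent by \eqref{equation:difference}.
\end{proof}

\section{Calabi--Yau surfaces}

\subsection{Canonical covers}
Let $\X$ be Calabi--Yau, and let $n$ be the order of $\omega_\cX$.
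The canonical cover $\widetilde{\cX}\to\cX$ is a connected $\mu_n$-torsor
with trivial canonical bundle, so its stabilizers lie in $\mathrm{SL}_2$.
Its coarse moduli space $\widetilde{X}$ has Du Val singularities,
and the minimal resolution $S_\X$ of $\widetilde{X}$ is a K3 surface or an abelian surface.

Finite subgroups of $\mathrm{SL}_2(\CC)$ have trivial Schur multiplier.
By the Leray spectral sequence the pullback of $\alpha$ to $\widetilde{\cX}$
therefore comes from $\HH^2(\widetilde{X},\Gm)$,
and so it defines a class $\widetilde{\alpha}\in\Br S_\X$.
The kernel of the McKay equivalence \cite{KV,CT} lives on the fiber product over $\widetilde{X}$.
It can thus be twisted, and it induces an equivalence
\begin{equation}
  \label{equation:mckay}
  \Db(\widetilde{\cX},\alpha)\simeq\Db(S_\X,\widetilde{\alpha}),
\end{equation}
as one checks \'etale-locally on $\widetilde{X}$.

\begin{lemma}
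  \label{lemma:covers}
  If $\X$ and $\Y$ are Calabi--Yau and are Fourier--Mukai partners,
  then $\omega_\cY$ has order $n$
  and $\Db(S_\X,\widetilde{\alpha})\simeq\Db(S_\Y,\widetilde{\beta})$.
\end{lemma}
\begin{proof}
  The first claim follows from Lemma~\ref{lemma:canonical-ring}.
  Tensoring with $\omega_\cX$ defines an action of $\ZZ/n$ on the dg category $\Db(\X)$,
  whose equivariant category is $\Db(\widetilde{\cX},\alpha)$, see \cite{Ela}.
  Transporting the action on $\Db(\Y)$ along $\Phi$ gives a second action,
  whose generator is isomorphic to that of the first by \eqref{equation:theta}.
  The kernel of the identity is a sheaf with endomorphism ring $\CC$.
  Hence the actions with this generator form a torsor under $\HH^2(\ZZ/n,\CC^\times)=0$.
  So the equivariant categories are equivalent, and we apply \eqref{equation:mckay}.
\end{proof}

\begin{lemma}
  \label{lemma:k3-abelian}
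  A twisted K3 or abelian surface is derived equivalent to
  only finitely many twisted K3 or abelian surfaces $(S,\gamma)$.
\end{lemma}
\begin{proof}
  The first Hochschild cohomology distinguishes the two kinds of surfaces.
  For K3 surfaces the statement is proved in \cite{HS}, so let $S$ be abelian.
  The autoequivalences of a smooth and proper dg category
  form a group scheme which is locally of finite type \cite{TV}.
  The group $\Pic^0S$ embeds in it, and hence in its maximal abelian subvariety.
  An abelian variety has finitely many abelian subvarieties up to isomorphism \cite{LOZ},
  so there are finitely many $S$.

  It remains to bound the order $r$ of $\gamma$, since $\Br(S)[r]$ is finite.
  Let $N$ be the numerical Grothendieck group with its Euler form.
  The twisted Mukai vector embeds $N$ in $\HH^{\mathrm{ev}}(S,\ZZ)$, see \cite{HS,Yos},
  so the class $v$ of a point is primitive in $N$.
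  The functional $\chi(v,-)$ is the rank, which is divisible by $r$.
  Thus $v/r$ has order $r$ in the finite group $N^\vee/N$, which is a derived invariant.
\end{proof}

\begin{proposition}
  \label{proposition:calabi-yau}
  A Calabi--Yau surface $\X$ has finitely many Calabi--Yau partners up to isomorphism.
\end{proposition}
\begin{proof}
  Let $\Y=(\cY,\beta)$ be such a partner.
  By Lemmas~\ref{lemma:covers} and~\ref{lemma:k3-abelian}
  we may fix $S=S_\Y$ and the order $r$ of $\widetilde{\beta}$.
  The covering group gives a subgroup $G\subset\Aut S$ of order $n$,
  and there are finitely many such subgroups up to conjugacy.
  For K3 surfaces this is proved in \cite{CF}.
  For abelian surfaces, the group of automorphisms fixing the origin is arithmetic,
  so it has finitely many conjugacy classes of finite subgroups \cite{Bor}.
  The actions with a given linear part are classified by the finite group $\HH^1(\mu_n,S(\CC))$.

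  The quotient $S/G$ with its branch divisor is a klt Calabi--Yau pair,
  and $(Y,\Delta_\Y)$ is a birational contraction of it.
  By Totaro's cone theorem \cite{Tot},
  a klt Calabi--Yau surface pair has finitely many contractions up to its automorphisms.
  So there are finitely many stacks $\cY$.
  Finally $nr\beta=0$ by restriction and corestriction,
  so $\beta$ lies in the image of the finite group $\HH^2(\cY,\mu_{nr})$.
\end{proof}

\subsection{The finiteness theorem}
\begin{proof}[Proof of Theorem~\ref{theorem:finiteness}]
  Part~(1) follows from Theorem~\ref{theorem:structure}
  and Propositions~\ref{proposition:fibered} and~\ref{proposition:calabi-yau}.
  Part~(2) follows from~(1) and Lemma~\ref{lemma:terminal},
  and part~(3) from Theorem~\ref{theorem:structure} and Lemma~\ref{lemma:terminal}.
\end{proof}

\begin{example}
  \label{example:infinite}
  Let $S$ be a projective K3 surface with infinitely many $(-2)$-curves $E_i$,
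  for instance an elliptic K3 surface with infinitely many sections.
  Since $\Aut S$ is countable,
  there is a point which lies on no $E_i$ and is fixed by no non-trivial automorphism.
  The blowup $X$ of this point has no non-trivial automorphisms.
  Contracting $E_i\subset X$ gives a surface with one node.
  Its canonical stack $\cX_i$ is derived equivalent to $X$ by the McKay correspondence.
  An isomorphism between the coarse moduli spaces of $\cX_i$ and $\cX_j$
  would lift to an automorphism of $X$ taking $E_i$ to $E_j$.
  So $X$ has infinitely many partners with pairwise non-isomorphic centers.
\end{example}

\section{The tetragonal construction}
Let $C\subset\PP^1\times\PP^1$ be as in Theorem~\ref{theorem:tetragonal},
and let $\widetilde{C}\to C$ be any \'etale double cover.
Over a general point of $T$ there are 16 ways to lift the four points of $C$ to $\widetilde{C}$.
The monodromy of $\widetilde{C}\to T$ is generated by reflections in the Weyl group $W(\mathrm{D}_4)$,
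so it preserves the division of the 16 lifts into two classes of eight by parity.
These classes define Donagi's covers $\widetilde{C}_0$ and $\widetilde{C}_1$ of $T$.
Their quotients by the involution which changes all four choices are $C_0$ and $C_1$.

Let $X$ be the double cover of $\PP^1\times\PP^1$ branched along $C$, with involution $\iota$.
It is a smooth surface, and the fibers of $X\to T$ are integral curves of genus one with at most one node.
The stack $\cS=[X/\iota]$ is the square root stack along $C$.
By the Artin--Mumford sequence \cite{AM}
there is a unique Brauer class $\alpha$ on $\cS$ with ramification $\widetilde{C}\to C$.
Recall that the fiber of the ramification cover over a point of $C$
is the set of the two simple twisted sheaves at that point.

\begin{proposition}
  \label{proposition:tetragonal}
  For $i=0,1$ the curve $C_i$ embeds in a $\PP^1$-bundle $S_i$ over $T$,
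  and $\Db(\cS,\alpha)\simeq\Db(\cS_i,\alpha_i)$.
  Here $\cS_i$ is the square root stack of $S_i$ along $C_i$,
  and $\alpha_i$ is the Brauer class with ramification $\widetilde{C}_i\to C_i$.
\end{proposition}
\begin{proof}
  Consider the stack of $\alpha$-twisted torsion-free sheaves of rank~1 on the fibers of $X\to T$.
  \'Etale-locally on $T$ the class $\alpha$ is trivial on $X$,
  and $X$ is a Weierstrass fibration on which $\iota$ acts by $-1$.
  So locally the components of this stack are indexed by the degree.
  As $T$ is simply connected we can index them globally, as $\mathcal{M}_d$ with $d\in\ZZ$.
  Each $\mathcal{M}_d$ is a $\Gm$-gerbe over an algebraic space $M_d$
  which is \'etale-locally on $T$ isomorphic to $X$.
  Thus $M_d$ is smooth and proper of dimension~2, and hence projective.
  Let $\gamma_d$ be the inverse of the class of the gerbe.
  The universal sheaf defines a $T$-linear functor $\Db(M_d,\gamma_d)\to\Db(X,\alpha)$.
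  \'Etale-locally on $T$ it is the Fourier--Mukai transform of a Weierstrass fibration \cite{Bri,BK},
  so it is an equivalence.

  Because $\alpha$ is defined on $[X/\iota]$, the involution acts on the moduli stack
  and the universal sheaf is equivariant.
  It acts on the indices $d$ by a translation of finite order, so it preserves each $\mathcal{M}_d$.
  The gerbe $[\mathcal{M}_d/\iota]$ gives a class $\alpha_d$ on $[M_d/\iota]$ which pulls back to $\gamma_d$.
  Passing to equivariant categories we obtain
  \begin{equation}
    \Db([M_d/\iota],\alpha_d)\simeq\Db(\cS,\alpha).
  \end{equation}

  Locally on $T$ the involution acts on $M_d$ by $F\mapsto\iota^*F\otimes A$,
  for a line bundle $A$ of degree~0.
  Such an $A$ has a square root \'etale-locally, as the fibers are smooth or nodal.
  So $(M_d,\iota)$ is locally isomorphic to $(X,\iota)$.
  Therefore $[M_d/\iota]$ is the square root stack of a $\PP^1$-bundle over $T$
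  along a smooth curve $B_d$ of degree~4 over $T$.

  It remains to identify the ramification cover $\widetilde{B}_d\to B_d$ of $\alpha_d$.
  It suffices to do so over the points $t\in T$ with smooth fiber.
  The points of $B_d$ over $t$ are the $\iota$-invariant twisted line bundles of degree $d$ on $X_t$,
  and the two points of $\widetilde{B}_d$ above such a bundle are its two linearizations.
  So $\widetilde{B}_d$ parametrizes twisted line bundles on the tubular curve $\cS_t$
  whose pullback to $X_t$ has degree $d$.
  Restricting such a bundle to the four stacky points selects a lift of the four points of $C$.
  A twisted line bundle on $\cS_t$ is determined by this lift and its degree.
  Tensoring with the line bundle of one stacky point changes one choice and raises the degree by~1.
  Hence the bundles of degree $d$ correspond bijectively to the eight lifts of one parity,
  and those of degree $d+1$ to the other eight.
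  Changing the linearization changes all four choices.
  So $\widetilde{B}_d\to B_d$ for $d=0,1$ are the two covers $\widetilde{C}_i\to C_i$, in some order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:tetragonal}]
  As $C$ is connected and simply branched over $T$,
  the monodromy group of $\widetilde{C}\to T$ is a reflection subgroup of $W(\mathrm{D}_4)$
  which surjects onto $\mathfrak{S}_4$.
  It is therefore of type $\mathrm{A}_3$ or $\mathrm{D}_4$.
  Since $\widetilde{C}$ is connected, it is all of $W(\mathrm{D}_4)$.
  So $\widetilde{C}_0$ and $\widetilde{C}_1$ are connected as well,
  and the three pairs in Proposition~\ref{proposition:tetragonal} correspond to maximal orders.
  This gives the equivalences.

  The actions of $W(\mathrm{D}_4)$ on the general fibers of $C$, $C_0$ and $C_1$ have distinct kernels.
  Indeed, the subgroup of even sign changes acts trivially only for $C$,
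  and the normal Klein four-group in $\mathfrak{S}_4$ acts trivially for exactly one of $C_0$ and $C_1$.
  So the three curves are pairwise non-isomorphic over $T$.
  They are the ramification loci of the three division algebras on the generic fibers,
  which proves the last claim.
\end{proof}

\begin{example}
  \label{example:recillas}
  Take for $\widetilde{C}\to C$ the split double cover,
  so that $\alpha=0$ and the monodromy group is $\mathfrak{S}_4$.
  The even lifts form orbits of sizes $1$, $1$ and $6$.
  The corresponding curve $C_i$ is the disjoint union of a section and a trigonal curve,
  and over the latter $\widetilde{C}_i$ is the connected double cover of Recillas \cite{Rec}.
  Hence $\alpha_i\neq0$.
  By Proposition~\ref{proposition:tetragonal} the untwisted root stack $\cS$
  has a Fourier--Mukai partner whose function field is a noncommutative division algebra.
  For $b\neq2$ the surface $\cS$ is fibered in tubular curves,
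  and only the third alternative of Theorem~\ref{theorem:structure} holds for this pair.
\end{example}

\end{document}
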